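\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=2.7cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\A{\mathbb{A}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Sp{\mathrm{Sp}}\def\GSp{\mathrm{GSp}}
\def\Sym{\operatorname{Sym}}\def\Tr{\operatorname{Tr}}\def\vol{\operatorname{vol}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\simi{\operatorname{sim}}
\def\fin{\mathrm{fin}}\def\el{\mathrm{ell}}\def\ev{\mathrm{ev}}
\def\d{\,\mathrm{d}}\def\bsl{\backslash}\def\fH{\mathfrak{H}}\def\cT{\mathcal{T}}
\def\bF{\mathbf{f}}\def\tp{{}^t\!}

\title[A trace formula for Siegel cusp forms]{An Eichler--Selberg trace formula for Siegel cusp forms of general degree}
\author{Claude}
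\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the trace of an arbitrary Hecke operator of $\GSp(2n)$ on vector valued Siegel cusp forms, in every degree $n$ and at every level.
The formula is a finite sum over semisimple conjugacy classes.
Its terms are built from Euler characteristics of centralizers, characters of $\GL(n,\C)$, and values at non-positive integers of Shintani zeta functions for cones of symmetric and Hermitian matrices.
It involves neither weighted orbital integrals nor endoscopic transfer.
For weights above the canonical one it gives the trace on cusp forms, and for all weights it gives the Lefschetz number on coherent cohomology.
The case $n=1$ is the formula of Eichler and Selberg, and the identity operator at principal level $N\geq3$ gives Wakatsuki's dimension formula.
\end{abstract}

\maketitle
\tableofcontents

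\section{Introduction}

The Eichler--Selberg formula expresses the trace of a Hecke operator on elliptic cusp forms by class numbers and divisors.
In this paper we prove such a formula for Siegel cusp forms of general degree.
The lack of one in degree $n\geq 2$ is pointed out, for instance, in van der Geer's survey \cite{vdG}.
For Hilbert cusp forms, see \cite{KSW} and the references there.

Most earlier work concerns the identity operator.
Dimension formulas in degrees two and three were found by Morita \cite{Mo}, Hashimoto \cite{Hs}, Tsushima \cite{Ts} and others.
In general degree, Shintani \cite{Sh} expressed the contribution of certain unipotent classes by special values of his zeta functions, and Ibukiyama and Saito \cite{IS} computed these functions.
Wakatsuki \cite{W} proved that nothing else contributes when the group is neat, and asked about Hecke eigenvalues.
Kim, Wakatsuki and Yamauchi \cite{KWY} then used the unipotent terms to obtain their distribution as the level grows.
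An exact trace at a fixed level also requires all the elliptic, hyperbolic and mixed classes.

There are also general Lefschetz formulas.
Those of Arthur \cite{Ar2} and Goresky--Kottwitz--MacPherson \cite{GKM} give the sum over a whole packet of discrete series, and do not isolate the holomorphic forms.
Peng \cite{Pe} isolates a single discrete series by the stable trace formula, following Kottwitz (cf.\ \cite{Sp}).
His answer is in terms of endoscopic transfers of the Hecke operator, which are not known explicitly at a general level.
Stern \cite{St} studied $L^2$-Lefschetz numbers on arithmetic varieties by heat kernel methods.
At level one, Ta\"ibi \cite{Ta} computes dimensions through the endoscopic classification, and traces in small degree have been studied by counting points over finite fields \cite{BFG}.

\subsection{Trace formula}

Let $G_n=\GSp(2n)$, with similitude character $\simi$, and let $G_0=\GL(1)$.
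Put $G=G_n$ and $K=G(\widehat\Z)$, with $\vol(K)=1$.
If $\simi(\gamma)>0$, we write $\bar\gamma=\simi(\gamma)^{-1/2}\gamma$.
Let $J(g,Z)=CZ+D$ be the usual factor of automorphy on the Siegel half space $\fH_n$.
Let $\rho$ be an irreducible rational representation of $\GL(n,\C)$ of highest weight $k_1\geq\dots\geq k_n$.
We denote by $S_\rho$ the space of cusp forms of weight $\rho$ and all levels.
These are the functions $F(Z,g)$ on $\fH_n\times G(\A_\fin)$ which are holomorphic in $Z$ and right invariant under an open subgroup, such that $\rho(\Im Z)^{1/2}F$ is bounded and
\[
F(\gamma Z,\gamma g)=\rho(J(\bar\gamma,Z))\,F(Z,g)\qquad(\gamma\in G(\Q),\ \simi(\gamma)>0).
\]
A function $h\in C_c^\infty(G(\A_\fin))$ acts on $S_\rho$ by right convolution.
To compute its trace we may assume, and we always do, that $h$ is invariant under conjugation by $K$ and supported on $\simi^{-1}(\nu\widehat\Z^\times)$ for one $\nu\in\Q_{>0}$.
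For $\alpha\in\GL(r,\Q)$ we write $\bar\alpha=\nu^{-1/2}\alpha$.
An element $x$ of $\GL(r,\Q)$, or of $G_m(\Q)$ with $\simi(x)=\nu$, is called \emph{elliptic} if $\bar x$ is semisimple with all eigenvalues of absolute value one.

Let $r+m=n$.
Let $P_r=M_rN_r$ be the stabilizer in $G$ of the span $W_r$ of the first $r$ basis vectors.
We identify $M_r$ with $\GL(r)\times G_m$ through its actions on $W_r$ and $W_r^\perp/W_r$.
Let $U_r\subset N_r$ be the group of translations $u(X)$ by $\left(\begin{smallmatrix}X&0\\0&0\end{smallmatrix}\right)$, $X\in\Sym_r$, and let $B_r=N_r/U_r$, a vector group of dimension $2rm$.
We write $\tilde b$ for a lift of $b\in B_r$ to $N_r$.
The groups $N_r(\widehat\Z)$ and $U_r(\widehat\Z)$ have volume one.
Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$, and put $\psi_T(u(X))=\psi(\Tr TX)$ and $T[g]=\tp gTg$.

Let $s=(\alpha,\beta)\in M_r(\Q)$ with $\beta$ elliptic, and let $T\in\Sym_r(\Q)$ be positive definite with $T[\alpha]=\nu T$.
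The element $s$ acts on $B_r$ by conjugation.
The commutator followed by $\psi_T$ is a non-degenerate pairing on $(1-s)B_r$, and we let $\d_Tb$ be its self-dual measure.
Put
\begin{equation}\label{flat}
h^\flat(s,T)=\int_{(1-s)B_r(\A_\fin)}\int_{U_r(\A_\fin)}h(\tilde b^{-1}s\,\tilde b\,u)\,\psi_T(u)\d u\d_Tb .
\end{equation}
This is a finite sum of Gauss type.

Let $t_0\in\mathrm U(1)^m$ be the diagonal matrix of eigenvalues of $J(\bar\beta,\tau)$, where $\tau\in\fH_m$ is a fixed point of $\beta$.
The Weyl group $\{\pm1\}^m\rtimes S_m$ acts on diagonal matrices by inversions and permutations.
Let $\mathcal W$ be the stabilizer of $t_0$, and put
\begin{equation}\label{Phi}
\Phi_\rho(s)=\frac{1}{\det'(1-\bar\alpha\otimes t_0)}\;\lim_{t\to t_0}\frac1{|\mathcal W|}\sum_{w\in\mathcal W}
\frac{\Tr\rho(\bar\alpha\oplus wt)\,\det(wt/t_0)^{-r/2}}{\det(1-\Sym^2wt)} .
\end{equation}
Here $\det'$ is the product of the non-zero eigenvalues, and the square root is the branch equal to $1$ at $t_0$.
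The limit exists because the poles along the walls through $t_0$ are simple and cancel in the sum.

For $x$ in $\GL(r,\Q)$ or $G_m(\Q)$, let $\Gamma_x$ be its centralizer in $\GL(r,\Z)$ or $\Sp(2m,\Z)$.
Let $\chi(\Gamma_x)$ be its virtual Euler characteristic, which is $1/|\Gamma_x|$ for a finite group.
We define
\begin{equation}\label{Zr}
Z_r(\rho,h;z)=\sum_{\beta}\chi(\Gamma_\beta)\sum_{(\alpha,T)}\frac{h^\flat((\alpha,\beta),T)\;\Phi_\rho(\alpha,\beta)}{|\mathrm{Aut}(\alpha,T)|\,\det(2T)^{z}} .
\end{equation}
Here $\beta$ runs over the $\Sp(2m,\Z)$-conjugacy classes of elliptic elements of $G_m(\Q)$.
The pairs $(\alpha,T)$ as above are taken modulo the action $(g^{-1}\alpha g,T[g])$ of $\GL(r,\Z)$, and $\mathrm{Aut}(\alpha,T)$ is the stabilizer.
In a non-zero term, $\alpha$ and $\beta$ have bounded denominators.
Hence only finitely many conjugacy classes of $\alpha$ and $\beta$ occur \cite[Theorem 6.9]{BH}.
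For $r=0$, \eqref{Zr} is the finite sum $\sum_\beta\chi(\Gamma_\beta)h(\beta)\Phi_\rho(\beta)$.

For the hyperbolic terms, let $\mathcal C_j$ be the set of $\GL(j,\Z)$-conjugacy classes of semisimple $\gamma\in\GL(j,\Q)$ such that
\begin{itemize}
\item all eigenvalues of $\gamma$ have absolute value less than $\sqrt\nu$;
\item the characteristic polynomial is a product of pairwise coprime factors, each of which is $x-d$, $(x-d)^2$, or a quadratic with non-real roots, with rational coefficients.
\end{itemize}
Let $q(\gamma)$ be the number of these factors.
The set $\mathcal C_0$ has one element, with $q=0$.
For $g\in G_{n-j}(\A_\fin)$ and $t\in\GL(n-j,\C)$, put
\[
h_\gamma(g)=\int_{N_j(\A_\fin)}h(v\cdot(\gamma,g))\d v,\qquad
\Tr\rho_\gamma(t)=\Tr\rho(\bar\gamma\oplus t)\,\det(1-\bar\gamma\otimes t^{-1}).
\]
Thus $\rho_\gamma$ is a formal linear combination of representations of $\GL(n-j,\C)$, and we extend all definitions to it by linearity.

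\begin{thm}\label{main}
{\rm(i)} The series $Z_r(\rho,h;z)$ converges for large $\Re z$, continues meromorphically to $\C$, and is holomorphic at $z=r-n$.
Put
\[
E_n(\rho,h)=\sum_{r=0}^nZ_r(\rho,h;r-n).
\]
{\rm(ii)} If $k_n>n+1$, then
\begin{equation}\label{formula}
\Tr(h\mid S_\rho)=\sum_{j=0}^n\ \sum_{\gamma\in\mathcal C_j}(-1)^{q(\gamma)}\,\chi(\Gamma_\gamma)\;E_{n-j}(\rho_\gamma,h_\gamma).
\end{equation}
Only finitely many terms are non-zero.

\noindent
{\rm(iii)} Let $X$ be a smooth projective toroidal compactification, with boundary divisor $\partial$, of the Siegel variety of a neat level under which $h$ is bi-invariant.
Let $\mathcal V_\rho$ be the canonical extension of the automorphic bundle of weight $\rho$.
For every $\rho$, the right hand side of \eqref{formula} equals
\[
\sum_i(-1)^i\Tr\big(h\mid H^i(X,\mathcal V_\rho(-\partial))\big).
\]
\end{thm}

For fixed $\alpha$, the forms $T$ in \eqref{Zr} lie in a product of cones of symmetric matrices over $\Q(\sqrt\nu)$ and of Hermitian matrices over CM fields.
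So the inner sums are zeta functions of Shintani's type for these cones.
We do not evaluate their special values in general.

\subsection{Explicit examples}

We write $T(\nu)$ for the classical Hecke operator of level one.
In weight $\det^k$, the characteristic function of the integral matrices with similitude in $\nu\widehat\Z^\times$ acts as $\nu^{n(n+1-k)/2}\,T(\nu)$.

\smallskip\noindent
(1) \emph{Degree one.}
Take this $h$, with $k$ even, and multiply \eqref{formula} by $\nu^{k/2-1}$.
The term $j=r=0$ gives the class numbers and the central term.
The term $j=0$, $r=1$ is $\zeta(0)\,\nu^{(k-1)/2}$ if $\nu$ is a square, and zero otherwise.
The term $j=1$ is $-\sum_{d\mid\nu,\,d<\sqrt\nu}d^{k-1}$.
This is the formula of Eichler and Selberg.

\smallskip\noindent
(2) \emph{Dimensions.}
Let $h$ be the idempotent of the principal congruence subgroup of level $N\geq3$.
Only $j=0$ and $s=1$ contribute, and we get
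\begin{multline*}
\dim S_\rho(\Gamma_n(N))=[\Gamma_n(1):\Gamma_n(N)]\sum_{r=0}^n2^{r(n-r)}N^{\frac{r(r-1)}2-rn}\,\zeta_{\rm Shin}(L_r^*,r-n)\\
\times\Phi_\rho(1_r,1_{2n-2r})\prod_{i=1}^{n-r}\zeta(1-2i)
\end{multline*}
in the notation of \cite{W}.
This is Wakatsuki's formula, with the factor depending on a vector valued weight in closed form.

\smallskip\noindent
(3) \emph{The operator $T(p)$.}
Here $r$ must be even.
Both $\gamma$ and $p\gamma^{-1}$ must be integral, so the eigenvalues of $\gamma$ are roots of unity of degree at most two.
Hence only $j\leq10$ occurs, whatever the degree is.

Let $n=2$ and $k\geq4$, and let $\tau_k$ be the trace of $T(p)$ on $S_k(\SL(2,\Z))$.
The trace of $T(p)$ on $S_k(\Sp(4,\Z))$ is
\[
p^{k-3}\Big(\sum_\beta\chi(\Gamma_\beta)\,\Phi_{\det^k}(\beta)-\frac{p^2}2+(-1)^kp\,z_p\Big)+
\begin{cases}-1-\tau_k&(k\text{ even}),\\ \tau_{k-1}&(k\text{ odd}).\end{cases}
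\]
Here $\beta$ runs over the integral elliptic classes of similitude $p$.
The number $z_p$ is the value at $z=0$ of $\sum|\mathrm{Aut}(\alpha,T)|^{-1}\det(2T)^{-z}$, taken over integral $\alpha$ of size two with $\alpha^2=p$ and half-integral $T$.
This is a combination of partial zeta functions of $\Q(\sqrt p)$.

Indeed, for $r=2$ we have $h^\flat=p$ when $\alpha$ is integral and $T$ is half-integral, and $h^\flat=0$ otherwise.
The $\alpha$ of determinant $p$ give $\frac p2\,\zeta(0)\sum_tH(4p-t^2)=-p^2/2$, where $H$ is the Hurwitz class number.
For $j=1$ we have $\gamma=\pm1$, and $h_\gamma$ is $p^2$ times the function in (1).
After multiplication by $p^{k-3}$, this gives $-1-\tau_k$ for even $k$ and $1+\tau_{k-1}$ for odd $k$.
For $j=2$, the seven classes of finite order in $\GL(2,\Z)$ give $((-1)^k-1)/2$.

\smallskip\noindent
(4) \emph{Class number relations.}
For $\rho=\det^{n+1}$, the sheaf $\mathcal V_\rho(-\partial)$ is the canonical sheaf.
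For $n\leq5$ the variety $\mathcal A_n$ is unirational, so at level one only the top cohomology survives.
By (iii), the right hand side of \eqref{formula} then equals $(-1)^{n(n+1)/2}\int h$ for every bi-$K$-invariant $h$.
For $n=1$ this is the Kronecker--Hurwitz relation.

\subsection{Some remarks on the proof}

We take three ideas from \cite{W}.
One is to use both a pseudo-coefficient and Godement's matrix coefficient, which is credited there to Finis.
The others are the vanishing of integrals of Godement's function along transvections, and the resemblance of holomorphic characters to characters of $\GL(n,\C)$.
However, we do not compare the two test functions class by class, and we use no classification of unipotent orbits.

Put $\rho=\rho_0\otimes\det^k$.
In Section \ref{s3}, the pseudo-coefficient gives the terms with $j>0$.
It also shows that the remaining part is a sum of polynomials in $k$ times $k$-th powers of numbers of absolute value one.
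So it suffices to find that part up to $o(1)$ as $k\to\infty$, and we do this with Godement's kernel.

We divide the arithmetic quotient into regions, one for each $r$, by slopes of lattices.
This is a variant of the partition of Langlands and Arthur, and it depends on a parameter $a$.
In each region, integration over the Heisenberg group $N_r$ removes everything except semisimple elements of $M_r$.
What is left is, up to a negligible error, a polynomial in $e^{-a}$ (Section \ref{s4}).
The trace does not depend on $a$, so it is the sum of the constant terms.
These are the zeta values in the theorem.
Their real factors come from the decomposition of a representation of a Jacobi group by the Weil representation, as in the theory of Jacobi forms \cite{EZ}.

\section{Preliminaries}\label{s2}

\subsection{Notation}

For a group $H$ over $\Q$, put $[H]=H(\Q)\bsl H(\A)$.
Unipotent groups have $\vol[H]=1$.
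Put $G^1=\Sp(2n)$, $M_r^1=\GL(r)\times\Sp(2m)$ and $P_r^1=M_r^1N_r$.
Their groups of $\widehat\Z$-points have volume one.
We normalize the real measures so that $\d x=\delta(y)^{-1}\d v\d y\d\kappa$ for the Iwasawa decomposition $x=vy\kappa$.
Here $\delta(g,g')=|\det g|^{r+1+2m}$, and the maximal compact subgroup has volume one.

An \emph{exponential polynomial} is a function $k\mapsto\sum_ip_i(k)c_i^k$ with polynomials $p_i$ and $c_i\in\C^\times$.
We call it \emph{unitary} if all $|c_i|=1$.
An exponential polynomial which vanishes for large $k$ is zero, and so is a unitary one which tends to $0$.

We fix $h$ and a polynomial representation $\rho_0$, and put $\rho=\rho_0\otimes\det^k$.
In estimates, $R$ is an arbitrarily large number and $\mu$ is an arbitrary multi-index.
The weight $k$ is large in terms of them, and implied constants may depend on them.
The letter $C$ denotes constants independent of $k$, $R$ and $\mu$.
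A quantity is \emph{negligible} if it is $O(k^{-R})$ for every $R$.

\subsection{Slopes}

We recall the canonical filtration of a Euclidean lattice $E$, due to Stuhler and Grayson \cite{Gr}.
The slope of a lattice is $-\log(\text{covolume})/\text{rank}$.
Let $\mu_{\max}=\mu_1\geq\mu_2\geq\dots\geq\mu_{\min}$ be the slopes of the graded pieces, repeated according to rank.
We use the following facts.
\begin{itemize}
\item If $E'\subset E$ is primitive and $\mu_{\min}(E')>\mu_{\max}(E/E')$, then $E'$ is a step of the filtration, and the slopes of $E$ are those of $E'$ and $E/E'$.
\item Duality reverses the filtration and changes the signs of the slopes.
\item A non-zero map $E\to E'$ of norm at most $e^c$ forces $\mu_{\min}(E)\leq\mu_{\max}(E')+c$.
\item The $i$-th successive minimum is comparable to $e^{-\mu_i}$.
\end{itemize}

For $g\in\GL(r,\A)$, let $E_g$ be $\Q^r\cap g_\fin\widehat\Z^r$ with the norm $\|g_\infty^{-1}v\|$.
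Fix a positive integer $D$ such that $D\cdot\operatorname{supp}h$ is integral, and an integer $c\geq1$ with $e^c\geq D\sqrt{\nu(2n+1)}$.
We say that $\gamma$ is \emph{bounded on $E$} if $D\gamma$ is an endomorphism of $E$ of norm at most $e^c$.
This property passes to stable sublattices and quotients.
Such a $\gamma$ preserves every step at which the slope drops by more than $c$.

Let $\lambda^a(g)$ be the characteristic function of the condition $\mu_{\min}(E_g)\geq a$.
For $g'\in\Sp(2m,\A)$, let $\eta^a(g')$ be that of the conditions $\mu_i(E_{g'})<a+(m-i)c$, $1\leq i\leq m$.
Both functions are $1$ in rank zero.
For $x=v(g,g')\kappa\in G^1(\A)$, put $1_r^a(x)=\lambda^{a+mc}(g)\,\eta^a(g')$.

\begin{lem}\label{part}
Let $a\geq c$.
Then $\sum_{r=0}^n\sum_{\gamma\in P_r^1(\Q)\bsl G^1(\Q)}1_r^a(\gamma x)=1$.
If $1_r^a(x)=1$, then every matrix bounded on $E_x$ preserves $W_r$.
\end{lem}
\begin{proof}
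Let $r\leq n$ be the largest index with $\mu_r(E_x)\geq a+(n-r)c$, or $0$ if there is none.
If $r>0$, the slope drops by more than $c$ after $\mu_r$; for $r=n$ this holds because $\mu_{n+1}=-\mu_n$.
So there is a step $W(x)$ of rank $r$.
It is isotropic, since $E_x$ is self-dual.
For $x=v(g,g')\kappa$, the graded pieces of $E_x$ for $W_r\subset W_r^\perp$ are $E_g$, $E_{g'}$ and the dual of $E_g$.
Hence $1_r^a(x)=1$ if and only if $W(x)=W_r$.
Both assertions follow.
\end{proof}

\subsection{Godement's kernel}

For $g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)\in G^1(\R)$, put
\[
A(g)=\tfrac12\big(g_1+g_4+i(g_2-g_3)\big),\qquad\Psi(g)=c_\rho\,\rho(\tp A(g))^{-1},\qquad f=\Tr\Psi .
\]
Here $c_\rho$ is the formal degree divided by $\dim\rho$, a polynomial in $k$.
For $k_n>2n$, the function $\Psi$ is integrable.
Convolution with it is a self-adjoint idempotent, and it reproduces the functions $\rho(J(x,i))^{-1}F(x\cdot i)$ with $F$ holomorphic \cite[Expos\'es 6, 10]{Go}.
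Write $\bF(x)=f(\bar x_\infty)h(x_\fin)$.
This function is invariant under conjugation by the maximal compact subgroup of $G^1(\A)$.
Since $\A_\fin^\times=\Q_{>0}\times\widehat\Z^\times$, Godement's formula reads
\begin{equation}\label{God}
\Tr(h\mid S_\rho)=\int_{[G^1]}\mathcal K(x)\d x,\qquad\mathcal K(x)=\sum_{\gamma\in G(\Q),\ \simi(\gamma)=\nu}\bF(x^{-1}\gamma x).
\end{equation}
Put $\Delta(g)=\Tr(g\,\tp g)-2n\geq0$.
It vanishes exactly on the maximal compact subgroup of $G^1(\R)$.

\begin{lem}\label{fest}
{\rm(i)} The derivatives of $f$ with respect to the matrix entries satisfy
\[
\partial^\mu f(g)\ll k^{C+|\mu|}(1+k\Delta(g))^{-R}.
\]
{\rm(ii)} For $x,x'\in G^1(\R)$, the integral $\int_{U_r(\R)}f(x^{-1}ux')\psi_T(u)\d u$ vanishes unless $T$ is positive definite.
\end{lem}
\begin{proof}
If $g$ has singular values $e^{\pm t_i}$, then $A(g)$ has singular values $\cosh t_i$.
So $\|A(g)^{-1}\|\leq1$ and $|\det A(g)|^2\geq1+\Delta(g)/4$.
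As $A$ is linear, (i) follows.

Suppose that $T[w]\leq0$ for some $w\neq0$, and integrate first along $X=t\,w\,\tp w$.
Up to constant invertible factors, $\tp A(x^{-1}u(X)x')$ is $x\cdot i-\overline{x'\cdot i}-\left(\begin{smallmatrix}X&0\\0&0\end{smallmatrix}\right)$.
This is invertible for $\Im t\leq0$.
Thus we integrate $e^{2\pi itT[w]}$ against a rational function which is $O(t^{-2})$ and has no pole in $\Im t\leq0$.
The result is zero.
\end{proof}

Counting endomorphisms of $E_x$, we find for a sufficiently large constant $C'$ that
\begin{equation}\label{count}
\sum_\gamma|h(x_\fin^{-1}\gamma x_\fin)|\,\big(1+\Delta(x_\infty^{-1}\bar\gamma x_\infty)\big)^{-C'}\ll e^{C\mu_1(E_x)} .
\end{equation}

\begin{lem}\label{tail}
The region $\mu_1(E_x)>\log k$ contributes a negligible amount to \eqref{God}.
\end{lem}
\begin{proof}
Take a principal level under which $h$ is bi-invariant.
Then $|\mathcal K(x)|$ is bounded by a constant times the supremum of $\|F(x)\|^2$ over the cusp forms $F$ of that level and of norm one, lifted to the group.
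By \eqref{count}, applied to the idempotent of the level, $\|F(x)\|\ll k^Ce^{C\mu_1(E_x)}$.
Let $Z$ lie in a Siegel set and put $Y=\Im Z$, so that $\Tr Y\asymp e^{2\mu_1}$.
We estimate the Fourier coefficients of $F$ by integrating at height $Y/2$.
This gives
\[
\|\rho(Y)^{1/2}F(Z,g)\|\ll2^{nk}(\Tr Y)^C\sum_{T>0}e^{-\pi\Tr TY}\ll2^{nk}e^{-\Tr Y/C}\qquad(g\in K),
\]
where $T$ runs over a fixed lattice.
This is negligible when $\Tr Y\gg k^2$.
\end{proof}

\section{Arthur's trace formula and the hyperbolic terms}\label{s3}

\subsection{The invariant trace formula}

Let $k_n>n$, and let $\tilde f_\rho$ be a pseudo-coefficient of the holomorphic discrete series of $G^1(\R)$ of weight $\rho$.
We take its support in a compact set independent of $\rho$ \cite{CD}.
We regard $\tilde f_\rho$ as a function on $G(\R)/\R_{>0}$ which vanishes where $\simi<0$.
For a large finite set $S$ of places, the geometric side of the invariant trace formula is the finite sum
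\begin{equation}\label{Arthur}
I_n(\rho,h)=\sum_M\frac{|W_0^M|}{|W_0^G|}\sum_{\gamma\in(M(\Q))_{M,S}}a^M(S,\gamma)\,I_M^G(\gamma,\tilde f_\rho)\,I_M^M(\gamma,h_M).
\end{equation}
The notation is that of \cite[\S3]{Ar2}; in particular $h_M$ is the normalized constant term.
We use the following known facts.

\smallskip\noindent
(a) If $k_n>n+1$, then $I_n(\rho,h)=\Tr(h\mid S_\rho)$.
Indeed, the spectral side is the trace on the discrete spectrum \cite[\S3]{Ar2}.
No other unitary representation of $G^1(\R)$ has non-zero trace on $\tilde f_\rho$ \cite{Hi}, and a discrete series occurs only in the cuspidal part \cite{Wa}.
Compare \cite[Section 5]{W}.

\smallskip\noindent
(b) Let $\gamma\in M(\R)$ be regular in $G$, and let $\mathbf T$ be the maximal torus containing it.
Then $I_M^G(\gamma,\tilde f_\rho)=0$ unless $\simi(\gamma)>0$ and $\mathbf T(\R)/A_M(\R)^0$ is compact.
In that case,
\begin{equation}\label{reg}
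I_M^G(\gamma,\tilde f_\rho)=\frac{(-1)^{\dim A_M/A_G}\,|D^G(\gamma)|^{1/2}}{\vol(\mathbf T(\R)/A_M(\R)^0)}\;2\Re\theta_\rho(t),\qquad
\theta_\rho(t)=\frac{\Tr\rho(t)}{\det(1-\Sym^2t)} .
\end{equation}
The $n$ entries of $t$ are the eigenvalues of $\bar\gamma$ inside the unit circle, together with the entries of $t_0$ for the elliptic block of $\bar\gamma$.
This is Arthur's formula (\cite[\S4]{Ar2}, \cite[Theorem 5.1]{Ar3}) combined with the character formula of Hecht and Martens \cite{He,Ma}.

\smallskip\noindent
(c) For any $\gamma\in M(\R)$, we have $I_M^G(\gamma,\tilde f_\rho)=\lim_{a\to1}I_M^G(a\gamma,\tilde f_\rho)$, where $a\in A_M(\R)$ is generic \cite[p.~277]{Ar2}.
Near the semisimple part of $a\gamma$, the function $I_M^G(\cdot,\tilde f_\rho)$ is an ordinary orbital integral on $M(\R)$ \cite[(2.3)]{Ar1}.
Its value at $a\gamma$ is therefore a limit of fixed derivatives of its regular values, by Harish-Chandra's limit formula \cite[Appendix]{Ar2}.

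\subsection{Reduction to the elliptic part}

Let $I_n^\el(\rho,h)$ be the part of \eqref{Arthur} in which all eigenvalues of $\bar\gamma$ have absolute value one.

\begin{prop}\label{hyp}
Let $k_n>n$.

\noindent{\rm(i)} $I_n^\el(\rho_0\otimes\det^k,h)$ is a unitary exponential polynomial in $k$.

\noindent{\rm(ii)} $I_n(\rho,h)=\sum_{j}\sum_{\gamma\in\mathcal C_j}(-1)^{q(\gamma)}\chi(\Gamma_\gamma)\,I_{n-j}^\el(\rho_\gamma,h_\gamma)$.
\end{prop}
Note that the last entry of every highest weight in $\rho_\gamma$ is at least $k_n-j>n-j$.
\begin{proof}
By Weyl's character formula, $|D^G|^{1/2}\theta_\rho(t)$ is a constant multiple of $\det(t_i^{k_l-l})_{i,l}$ on each chamber of regular elements.
The constant does not depend on $\rho$.
Twisting by $\det^k$ multiplies this function by $(\det t)^k$, and $|\det t|=1$ at the points in question.
So (i) follows from (b) and (c).

For (ii), we may replace the sum over $M$ by a sum over the standard Levi subgroups $\GL(n_1)\times\dots\times\GL(n_l)\times G_{n'}$, with weights $1/(2^ll!)$.
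By (b) and (c), a term vanishes unless all $n_i\leq2$ and the semisimple part of $\gamma$ is $\R$-elliptic in $M$.
Then the eigenvalues of $\bar\gamma$ in each $\GL$-block have a common absolute value, and those in $G_{n'}$ have absolute value one.
Suppose that the common value differs from $1$ in exactly $q$ blocks.
Using the Weyl group, we put these blocks first and make their values less than $1$.
The weight becomes
\[
2^q\binom lq\frac1{2^l\,l!}=\frac1{q!}\cdot\frac1{2^{l-q}(l-q)!} .
\]
Write $M=M'\times M''$ and $\gamma=(\gamma',\gamma'')$, where $M'\subset\GL(j)$ consists of the first $q$ blocks and $M''\subset G_{n-j}$.
The coefficient $a^M$ is the product of $a^{M'}$ and $a^{M''}$.
The pairs $(M'',\gamma'')$ and their weights are those of $I^\el_{n-j}$.

Consider regular elements near the semisimple part of $\gamma$, and write $t=t'\oplus t''$ accordingly.
Let $\delta_j$ be the modular character of $P_j(\R)$.
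The eigenvalues on the Lie algebra of $N_j$ are those of $\Sym^2t'$, $t'\otimes t''$ and $t'\otimes t''^{-1}$, and they lie inside the unit circle.
Hence
\[
|D^G|^{1/2}\,\theta_\rho(t)=\delta_j^{-1/2}\,|D^{\GL(j)}|^{1/2}\,|D^{G_{n-j}}|^{1/2}\,\theta_{\rho_{\gamma'}}(t'').
\]
The coefficients of $\rho_{\gamma'}$ are real and are smooth class functions.

Let $e$ be an Euler--Poincar\'e function on $M'(\R)/A_{M'}(\R)^0$.
Its orbital integral at a regular elliptic element is $\vol(\mathbf T'(\R)/A_{M'}(\R)^0)^{-1}$.
Its orbital integrals vanish at non-elliptic and at non-semisimple elements.
By \eqref{reg}, the identity
\[
I_M^G(\gamma,\tilde f_\rho)=(-1)^q\,\delta_j(\gamma)^{-1/2}\,|D^{\GL(j)}_{M'}(\gamma')|^{1/2}\,I_{M'}^{M'}(\gamma',e)\,I_{M''}^{G_{n-j}}(\gamma'',\tilde f_{\rho_{\gamma'}})
\]
holds at the regular elements just considered, where $D^{\GL(j)}_{M'}=D^{\GL(j)}/D^{M'}$.
By (c), it also holds at $\gamma$ itself.

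The right hand side vanishes unless $\gamma'$ is semisimple and its blocks have coprime characteristic polynomials.
In that case the centralizer $H$ of $\gamma'$ in $\GL(j)$ lies in $M'$.
By the product formula, the discriminants and modular characters at $\infty$ can be moved to the finite places.
There, $\delta_j^{-1/2}$ turns the normalized constant term along $N_j$ into $h_{\gamma'}$.
By parabolic descent, $|D^{\GL(j)}_{M'}|^{1/2}$ turns the orbital integral over $M'(\A_\fin)$ into the one over $\GL(j,\A_\fin)$.
The product of $a^{M'}(S,\gamma')$ and the orbital integral of $e$ is the volume of $A_H(\R)^0\bsl[H]$ for the Euler--Poincar\'e measure at $\infty$ (cf.\ \cite[\S6]{Ar2}).

Since $\GL(j,\A_\fin)=\GL(j,\Q)\GL(j,\widehat\Z)$, this volume times the orbital integral equals $\sum\chi(\Gamma_{\gamma_1})h_{\gamma_1}$.
The sum is over the $\GL(j,\Z)$-classes $\gamma_1$ in the rational class of $\gamma'$.
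Finally, each rational class arises from $q!$ orderings of its blocks.
This proves (ii).
\end{proof}

\section{Truncated volumes and truncated zeta integrals}\label{s4}

\subsection{Volumes}

Let $\beta\in G_m(\Q)$ be elliptic, and let $H$ be its centralizer in $\Sp(2m)$.
The group $H(\R)$ is a product of unitary and symplectic groups.
So the center of $H$ is anisotropic, and $\vol[H]$ is finite.

\begin{prop}\label{vol}
Let $y\in\Sp(2m,\A)$, and suppose that $\beta$ is bounded on $E_y$.
For $a\geq c$, the integral $\int_{[H]}\eta^a(xy)\d x$ is a polynomial in $e^{-a}$ with constant term $\vol[H]$.
Its degree is bounded in terms of $m$.
\end{prop}
\begin{proof}
We use induction on $m$.
The element $\beta$ is bounded on $E_{xy}$ for all $x\in H(\A)$.
So the subspace $W=W(xy)$ in the proof of Lemma \ref{part} is $\beta$-stable.
The integral is $\vol[H]$ minus the volumes of the regions attached to the $H(\Q)$-orbits of the subspaces $W\neq0$.

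Fix such a $W$, of dimension $r$.
After a rational conjugation, it is the standard subspace and $\beta$ lies in the standard Levi subgroup.
The stabilizer of $W$ in $H$ is a parabolic subgroup $Q$.
Its Levi factor is $L'\times H'$, the product of the centralizers of $\beta$ on $W$ and on $W^\perp/W$.
We have $Q\neq H$, because the center of $L'$ contains the scalars.
By the Iwasawa decomposition of $H(\A)$, the volume of the region is an average over a compact group of the products
\[
\int_{[L']}\lambda^{a+(m-r)c}(ly')\,\delta_Q(l)^{-1}\d l\;\int_{[H']}\eta^a(xy'')\d x .
\]
Here $\beta$ is bounded on $E_{y''}$.
Scaling $l$ by $e^a$ shows that the first factor is a constant times $e^{-qa}$, with a bounded integer $q\geq1$.
The induction hypothesis applies to the second factor.
\end{proof}

\subsection{Zeta integrals of cones}

Let $\alpha$ be an elliptic automorphism of $W=\Q^r$, with isotypic components $W^{(i)}$.
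Its centralizer $L$ in $\GL(r)$ is a product of general linear groups over number fields.
Let $\cT$ be the space of symmetric $T$ with $T[\alpha]=\nu T$, and let $\Omega$ be the cone of positive definite elements of $\cT(\R)$.
Fix integers $m_i\geq0$, and put
\begin{equation}\label{xi}
\xi_z(l)=|\det l|^{2z}\prod_i|\det(l\mid W^{(i)})|^{-m_i}\qquad(l\in L(\A)).
\end{equation}
Consider functions $\phi=\phi_\infty\phi_\fin$ on $\cT(\A)$ depending on $k$.
We call them \emph{admissible} if $\phi_\fin$ lies in a fixed finite set of Schwartz--Bruhat functions, $\phi_\infty$ vanishes outside $\Omega$, and
\begin{equation}\label{adm}
\partial^\mu\phi_\infty(T)\ll k^{C-|\mu|/2}\,(1+\|T\|/k)^{-R}.
\end{equation}
For $y$ in a fixed compact subset of $\GL(r,\A)$ and $z$ in a fixed disc about $0$, put
\[
Z^a(\phi,z)=\int_{[L]}\lambda^a(ly)\,\xi_z(l)\sum_{T\in\cT(\Q)}\phi(T[l])\d l .
\]

\begin{lem}\label{crude}
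Let $\phi$ be admissible and $b\geq a$.
With absolute values inside the sum, the part of this integral where $\mu_{\max}(E_{ly})\geq b$ is $O\big((ke^{|a|})^C(1+e^{2b}/k)^{-R}\big)$.
\end{lem}
\begin{proof}
Consider the shell $b\leq\mu_{\max}<b+1$.
Regarding $W^{(i)}$ as a subspace and as a quotient of $W$, we see that $\log|\det(l\mid W^{(i)})|=O(1+|a|+|b|)$.
This bounds the volume of the shell, and $|\xi_z|$ on it, by $O(e^{C(|a|+|b|)})$.
The forms $T$ which occur are positive definite, and integral on $E_{ly}$ up to a fixed denominator.
Evaluating them at a shortest vector gives $\|T[l_\infty]\|\gg e^{2b}$.
The number of them with $\|T[l_\infty]\|\leq t$ is $O((1+te^{-2a})^C)$.
Now sum over $T$ and over the shells.
\end{proof}

\begin{prop}\label{zeta}
Let $\phi$ be admissible, and suppose that $\alpha$ is bounded on $E_y$.
For integers $a$ bounded above,
\begin{equation}\label{exp}
Z^a(\phi,z)=Z(\phi,z)+\sum_{p,q\geq1}c_{p,q}(z)\,e^{(2pz-q)a}+\epsilon^a(z).
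\end{equation}
Here $(p,q)$ runs over a finite set of pairs of integers depending only on $r$ and the $m_i$.
The functions $Z$ and $c_{p,q}$ are meromorphic, independent of $a$, and have no poles in $\Re z\leq0$.
The function $\epsilon^a$ is holomorphic and $O(k^{-R}e^{Ra})$.
For large $\Re z$, $Z(\phi,z)$ is the integral without the factor $\lambda^a$, which converges absolutely.

The same holds, with $k=1$, for a fixed $\phi$ with $\phi_\infty\in C_c^\infty(\Omega)$.
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.
We first compute $Z^{a-1}-Z^a$, which is the integral over $a-1\leq\mu_{\min}(E_{ly})<a$.

For such an $l$, let $r'$ be the largest index with $\mu_{r'}\geq a+(r-r')c$, or $0$ if there is none.
Then $r''=r-r'$ is positive, and there is an $\alpha$-stable step $W'$ of rank $r'$.
The $\alpha$-stable subspaces form finitely many $L(\Q)$-orbits.
Fix one subspace $W'$ and an $\alpha$-stable complement $W''$.
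The stabilizer of $W'$ in $L$ is $N'L'L''$, where $N'=\mathrm{Hom}_\alpha(W'',W')$.
Write $l=vl'l''\kappa$, with $\kappa$ in a maximal compact subgroup.
The lattice $E_{ly}$ induces $E_{l'y'}$ on $W'$ and $E_{l''y''}$ on $W/W'$.
Here $y'$ and $y''$ depend only on $\kappa y$ and stay in compact sets, and $\alpha$ is bounded on $E_{y'}$.
The region attached to $W'$ is given by $\lambda^{a+r''c}(l'y')=1$ and
\begin{equation}\label{shell}
a-1\leq\mu_i(E_{l''y''})<a+(r''-i)c\qquad(1\leq i\leq r'').
\end{equation}
The set \eqref{shell} is $e^a$ times a relatively compact subset of $[L'']$ which does not depend on $a$.

Fix $\kappa$ and absorb it into $\phi$.
Every positive definite $T\in\cT(\Q)$ is uniquely $(T'\oplus T'')[v]$, with $v\in N'(\Q)$ and positive definite $T'\in\cT'(\Q)$, $T''\in\cT''(\Q)$.
We unfold the integral over $[N']$ and conjugate $v$ past $l'l''$, which cancels the modular character.
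Then we substitute $V=T'[l']v$.
This substitution has module $|\det(l'\mid N')|^2$, since $T'$ is rational.
The integrand becomes
\[
\xi_z'(l')\,\xi_z(l'')\sum_{T'}\int\sum_{T''\in\cT''(\Q)}\phi\begin{pmatrix}T'[l']&V\\ \tp V&T''[l'']+T'[l']^{-1}[V]\end{pmatrix}\d V .
\]
The character $\xi'_z(l')=\xi_z(l')|\det(l'\mid N')|^{-2}$ is again of the form \eqref{xi}.

Apply Poisson summation in $T''$.
The non-zero frequencies lie in $e^{-2a}$ times a lattice from a compact family.
By \eqref{adm}, each integration by parts therefore gains a factor $e^{2a}k^{-1/2}$.
By the proof of Lemma \ref{crude} for $L'$, these frequencies contribute a holomorphic function which is $O(k^{-R}e^{Ra})$.

Let $\phi'$ be the integral of $\phi$ along the fibers of the restriction $\cT\to\cT'$.
It is admissible, and the zero frequency contributes
\[
Z^{a+r''c}(\phi',z)\int_{\eqref{shell}}\xi_z(l'')\,|\det(l''\mid\cT'')|^{-1}\d l'' .
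\]
By scaling, the last integral is an entire function times $e^{(2r''z-q)a}$, with an integer $q\geq2\dim\cT''>0$.
The induction hypothesis now gives
\[
Z^{a-1}-Z^a=\sum_{p,q\geq1}c'_{p,q}(z)\,e^{(2pz-q)a}+\epsilon_1^a(z),
\]
where $c'_{p,q}$ and $\epsilon_1^a$ have the properties stated for $c_{p,q}$ and $\epsilon^a$.

Put $c_{p,q}=c'_{p,q}/(e^{q-2pz}-1)$ and $\epsilon^a=-\sum_{i\geq0}\epsilon_1^{a-i}$.
Then the function $Z$ defined by \eqref{exp} does not depend on $a$.
The new poles have real part $q/2p>0$.
For large $\Re z$, \eqref{exp} shows that $Z^a\to Z$ as $a\to-\infty$.
In this range the untruncated integral converges absolutely.
Indeed, $L(\R)$ is transitive on $\Omega$, so it is the product of a convergent integral over $\Omega$ and a Dirichlet series over classes of positive definite forms, with coefficients of polynomial growth.
\end{proof}

\section{Trace formula for Siegel cusp forms}\label{s5}

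\subsection{Unfolding}

Let $a$ run over a fixed finite set of integers $\geq c$.
By Lemmas \ref{part} and \ref{tail}, up to a negligible error we have
\begin{equation}\label{cut}
\Tr(h\mid S_\rho)=\sum_{r=0}^n\int_{P_r^1(\Q)\bsl G^1(\A),\ \mu_1(E_x)\leq\log k}1_r^a(x)\,\mathcal K(x)\d x .
\end{equation}
Each domain of integration is relatively compact.
Fix $r$, and drop it from $P_r$, $M_r$, $N_r$, $U_r$ and $B_r$.

We claim that there is an $\varepsilon>0$ with the following property.
If $1_r^a(x)=1$, $h(x_\fin^{-1}\gamma x_\fin)\neq0$ and $\Delta(x_\infty^{-1}\bar\gamma x_\infty)<\varepsilon$, then $\gamma\in P(\Q)$ and its component $\beta\in G_m(\Q)$ is elliptic.
For $\varepsilon\leq1$, the matrix $\gamma$ is bounded on $E_x$, so $\gamma\in P(\Q)$ by Lemma \ref{part}.
Then $\Delta(g_\infty'^{-1}\bar\beta g'_\infty)<\varepsilon$.
As $\eta^a(g')=1$, we may take $g'$ in a fixed compact set, and then $\beta$ lies in a fixed finite set.
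For a non-elliptic $\beta$, the function $\Delta(g_\infty'^{-1}\bar\beta g'_\infty)$ has a positive minimum on this compact set.
This proves the claim.

By Lemma \ref{fest}(i) and \eqref{count}, the terms with $\Delta\geq\varepsilon$ are negligible in \eqref{cut}, even in absolute value.
So we may restrict $\mathcal K$ to the $\gamma\in P(\Q)$ with $\beta$ elliptic.
Poisson summation over $U(\Q)$ and Lemma \ref{fest}(ii) turn this restricted sum into
\[
\sum_{\gamma\bmod U(\Q)}\ \sum_{T>0}\bF_T(\gamma,x),\qquad\bF_T(\gamma,x)=\int_{U(\A)}\bF(x^{-1}\gamma ux)\,\psi_T(u)\d u .
\]
It converges absolutely and locally uniformly.

Let $s=(\alpha,\beta)$ be the Levi component of $\gamma$.
The truncation in \eqref{cut} is left $N(\A)$-invariant, so we can integrate over $[N]$.
The integral over $[U]$ vanishes unless $T[\alpha]=\nu T$.
Then $\alpha$ is elliptic, and $s$ is semisimple.
Let $B^s$ be the fixed space of $s$ in $B$.
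It is the image of the centralizer $N^s$ of $s$ in $N$.
Each coset $\gamma U(\Q)$ above $s$ can be written uniquely as
\[
\tilde b^{-1}s\,\tilde b_0\,\tilde b\,U(\Q),\qquad b\in(1-s)B(\Q),\quad b_0\in B^s(\Q),
\]
where we choose $\tilde b_0\in N^s(\Q)$.
Under left translation of $x$ by $v\in N^s(\A)$, the function $\bF_T(s\tilde b_0,x)$ is multiplied by $\psi_T$ of the commutator of $\tilde b_0$ and $v$.
This pairing is non-degenerate on $B$ and $s$-invariant, hence non-degenerate on $B^s$.
So only $b_0=0$ survives the integration over $[N^s]$.

Let $L\times H$ be the centralizer of $s$ in $M^1$.
For $y\in M^1(\A)$ and $T\in\cT(\A)$, put
\begin{equation}\label{phiy}
\phi_y(T)=\delta(y)^{-1}\int_{(1-s)B(\A)}\bF_T(s,\tilde by)\d b .
\end{equation}
We have shown that, up to a negligible error, $\Tr(h\mid S_\rho)$ is the sum of the integrals
\begin{equation}\label{Js}
J_s(a)=\int_{(L\times H)(\Q)\bsl M^1(\A)}\lambda^{a+mc}(g)\,\eta^a(g')\sum_{T\in\cT(\Q)}\phi_{(g,g')}(T)\d g\d g',
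\end{equation}
restricted to $\mu_{\max}(E_g)\leq\log k$.
The sum is over $r$ and over finitely many $M^1(\Q)$-classes of pairs $s$ of elliptic elements.
A change of variables gives
\begin{equation}\label{equi}
\phi_{(l,x)y}(T)=\xi_0(l)\,\phi_y(T[l]),\qquad\xi_0(l)=|\det(l\mid B^s)|^{-1},
\end{equation}
for $(l,x)\in(L\times H)(\A)$.
As an $L$-module, $B^s$ is a sum of copies of the $W^{(i)}$.
So $\xi_0$ has the form \eqref{xi}.

\subsection{The constant term}

The conjugacy class of $s$ in $M$ is closed.
Hence, modulo $(L\times H)(\A)$, we may take $y_\fin$ in a fixed compact set whenever $\phi_y\neq0$.
We may also assume $\|y_\infty\|\ll\|s_y\|^C$, where $s_y=y_\infty^{-1}\bar sy_\infty$ (see \cite[\S7]{Ko1} and \cite[\S18]{Ko2}).
The measure of the set of these representatives with $\|y_\infty\|\leq t$ grows polynomially in $t$.
The finite parts of the $\phi_y$ form a finite set of Schwartz--Bruhat functions.
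Let $f_T$ denote the real factor of $\bF_T$.

\begin{lem}\label{orb}
For these representatives, $b\in(1-s)B(\R)$ and $T\in\cT(\R)$, we have
\[
\partial_T^\mu f_T(s,\tilde by_\infty)\ll k^{C-|\mu|/2}\,(1+k\Delta(s_y))^{-R}\,(1+\|b\|)^{-R}\,(1+\|T\|/k)^{-R}.
\]
\end{lem}
\begin{proof}
Write $y=y_\infty$, and take the lift $\tilde b=\exp b$ in the root spaces outside $U$.
Put
\[
v=s^{-1}\tilde b^{-1}s\,\tilde b\,u(X),\qquad p=y^{-1}\bar s\,v\,y .
\]
The matrix $p$ is block triangular with diagonal part $s_y$.
Hence $\Delta(p)=\Delta(s_y)+\|p-s_y\|^2$ for the Hilbert--Schmidt norm, and $\|v-1\|\ll\|y\|^C\|p-s_y\|$.
The image of $v$ in $B$ is $(1-s^{-1})b$, and its coordinate in $U$ is $X$ plus a quadratic function of $b$.
So $\|b\|\ll\|v-1\|$ and $\|X\|\ll\|v-1\|+\|v-1\|^2$.
Also $\|y\|\ll(1+\Delta(s_y))^C$, and $p$ is affine in $X$.
Lemma \ref{fest}(i) now gives
\[
\partial_X^\mu f(p)\ll k^{C+|\mu|}\,(1+k\Delta(s_y))^{-R}\,\big(1+\sqrt k\,\|b\|+\sqrt k\,\|X\|\big)^{-R}.
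\]
The lemma follows by taking the Fourier transform in $X$.
\end{proof}

In particular, $\phi_y$ is admissible.
Since $f_T$ vanishes for $T\notin\Omega$, Taylor's formula also shows that it vanishes to arbitrarily high order at the boundary of $\Omega$, with the same bounds in the other variables.

Define $f^\flat$ by the real analogue of \eqref{flat}.
For $T\in\Omega$, put
\[
I_s(z)=\int_{H(\R)\bsl\Sp(2m,\R)}\int_{\GL(r,\R)}f^\flat\big(s_{(g,g')},T[g]\big)\,\det(2T[g])^z\d g\d g' .
\]
This does not depend on $T$, because $L(\R)$ is transitive on $\Omega$.
By the estimates above, it converges absolutely on any fixed disc when $k$ is large, also with absolute values inside the integral over $b$.
Let $I'_s(z)$ be the part where $\Delta(s_{(g,g')})\leq1$.
Then $I_s(z)-I_s'(z)$ is negligible.
Finally, put
\[
\zeta_s(z)=\sum_{\beta_1}\vol(\Gamma_{\beta_1}\bsl H_{\beta_1}(\R))\sum_{(\alpha_1,T)}\frac{h^\flat((\alpha_1,\beta_1),T)}{|\mathrm{Aut}(\alpha_1,T)|\,\det(2T)^z}.
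\]
The sums are as in \eqref{Zr}, but $(\alpha_1,\beta_1)$ is restricted to the $M^1(\Q)$-class of $s$.
The measure on the centralizer $H_{\beta_1}(\R)$ is transported from $H(\R)$.

\begin{prop}\label{const}
The series $\zeta_s(z)$ converges for large $\Re z$, continues meromorphically to $\C$, and is holomorphic at $z=-m$.
Up to a negligible error,
\[
\Tr(h\mid S_\rho)=\sum_{r=0}^n\sum_s\zeta_s(r-n)\,I_s(r-n).
\]
\end{prop}
\begin{proof}
By \eqref{equi},
\[
J_s(a)=\int_{(L\times H)(\A)\bsl M^1(\A)}Z^{a+mc}(\phi_y,0)\int_{[H]}\eta^a(xg')\d x\;\d y,\qquad y=(g,g'),
\]
where $Z^{a+mc}$ is truncated by $\lambda^{a+mc}(lg)$.
Let $\mathcal Y$ be the relatively compact set of representatives with $\phi_y\neq0$ and $\Delta(s_y)\leq1$.
We have $\lambda^a(lg)\leq\lambda^{a-C-C\log\|y_\infty\|}(l)$.
So Lemmas \ref{crude} and \ref{orb} show that the complement of $\mathcal Y$ contributes a negligible amount.
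They also show that the restriction $\mu_{\max}\leq\log k$ has a negligible effect on \eqref{Js}.

For $y\in\mathcal Y$, the elements $\alpha$ and $\beta$ are bounded on $E_g$ and $E_{g'}$.
Hence Propositions \ref{vol} and \ref{zeta} apply.
Up to a negligible error, $J_s(a)$ is a polynomial in $e^{-a}$ whose degree is bounded in terms of $n$.
Its constant term is the value at $z=0$ of
\begin{equation}\label{ct}
\vol[H]\int_{\mathcal Y}|\det g|^{2z}\,Z(\phi_y,z)\d y .
\end{equation}
The constant term of a polynomial of bounded degree in $e^{-a}$ is a fixed linear combination of its values at finitely many $a$.
Since the trace does not depend on $a$, it is the sum of the constant terms, up to a negligible error.

For rational $T>0$, the adelic measure $\d_Tb$ is the Tamagawa measure.
Therefore $\phi_y(T)=|\det g|^{-2m}\,\bF^\flat(y^{-1}sy,T[g])$, where $\bF^\flat=f^\flat h^\flat$.
For large $\Re z$, we write \eqref{ct} as an integral over $[M^1]$ and use $M^1(\A_\fin)=M^1(\Q)M^1(\widehat\Z)$.
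This gives
\begin{equation}\label{fact}
\eqref{ct}=\zeta_s(z-m)\,I'_s(z-m).
\end{equation}

The same computation applies if $f^\flat$ is replaced by a fixed smooth function $\geq0$ with small compact support near a point $(s_y,T)$ with $\Delta(s_y)=0$.
The real factor is then entire and positive at $z=0$.
So the last assertion of Proposition \ref{zeta} gives the claims about $\zeta_s$.
Hence \eqref{fact} holds at $z=0$, and there we may replace $I_s'$ by $I_s$.
\end{proof}

\subsection{The real integral}

Let $e_H\d x$ be the Euler--Poincar\'e measure on $H(\R)$.
Thus $e_H\vol(\Gamma\bsl H(\R))=\chi(\Gamma)$ for every arithmetic subgroup $\Gamma$ \cite{Hd}.

\begin{prop}\label{real}
For large $k$, we have $I_s(-m)=e_H\,\Phi_\rho(s)$.
\end{prop}
\begin{proof}
In this proof all groups are real.
After conjugation we may assume that $T=1_r$, that $\bar\alpha\in\mathrm O(r)$, and that $\bar\beta$ fixes $i$ with $J(\bar\beta,i)=t_0$.

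\emph{Step 1.}
Write $Z=\left(\begin{smallmatrix}Z_1&w\\ \tp w&\tau\end{smallmatrix}\right)$ with $\tau\in\fH_m$.
Let $\mathcal H$ be the Hilbert space of holomorphic functions $e^{2\pi i\Tr Z_1}\varphi(\tau,w)$ of weight $\rho$ whose lifts are square integrable on $U\bsl G^1$.
The group $(\mathrm O(r)\times\Sp(2m))N$ acts on it by a unitary representation $\pi$, through left translation.
Let $\ev_x$ be evaluation of the lift at $x$.
By the reproducing property of $\Psi$,
\[
\ev_x\,\ev_{x'}^*=\int_U\Psi(x^{-1}ux')\,\psi_T(u)\d u .
\]
Hence $f_T(s,x)=\Tr(\pi(\bar s)\,\ev_x^*\ev_x)$ and $\int_{U\bsl G^1}\ev_x^*\ev_x\d x=1$.
Put
\[
Q=\det(2T)^{-m}\int_{\GL(r)}\ev_g^*\ev_g\;\delta(g)^{-1}\d g .
\]
Each $\ev_g$ factors through $\varphi\mapsto\varphi(i,0)$.
So $Q$ has finite rank, and it commutes with $K'=\mathrm O(r)\times\mathrm U(m)$.
On $B$, the measure $\d_Tb$ is $\det(2T)^m$ times Lebesgue measure.
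Thus
\begin{gather}
\int_{\Sp(2m)}\int_B\pi(\tilde bg')\,Q\,\pi(\tilde bg')^{-1}\d_Tb\d g'=1,\label{one}\\
I_s(-m)=\int_{H\bsl\Sp(2m)}\int_{(1-s)B}\Tr\big(\pi(\bar s)\,\pi(\tilde bg')\,Q\,\pi(\tilde bg')^{-1}\big)\d_Tb\d g'.\label{two}
\end{gather}

\emph{Step 2.}
We determine $\pi$.
For every polynomial $p$ and sufficiently large $l$, the function
\[
\varphi=p(\tau,w)\,\det(\tau+i)^{-l}\exp\big(-2\pi i\Tr(w(\tau+i)^{-1}\,\tp w)\big)
\]
belongs to $\mathcal H$.
To see this, put $v=\Im\tau$, $y=\Im w$, $v_1=-\Im(\tau+i)^{-1}\leq1$ and $y_1=\Im(w(\tau+i)^{-1})$.
After integration over $Z_1$, the exponential factor in the norm is
\[
\exp\Big(-4\pi\Tr\big(y_1v_1^{-1}\,\tp y_1+y\,(v^{-1}-(v+1)^{-1})\,\tp y\big)\Big)\leq\exp\big(-C^{-1}\|w\|^2(1+\|\tau\|)^{-C}\big).
\]
The other factors, except $\det(\tau+i)^{-l}$, have polynomial growth when $k$ is large.
As $|\det(\tau+i)|\gg1+\|\tau\|$, the norm is finite.

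Thus $\mathcal H$ surjects onto the jets of each order at $(i,0)$, and it injects into the power series.
So its $K'$-character, as a formal series in $t$, is
\[
\frac{\Tr\rho(o\oplus t)}{\det(1-o\otimes t)\,\det(1-\Sym^2t)}\qquad((o,t)\in K').
\]
By the Stone--von Neumann theorem, $\pi=\omega\otimes\pi'$.
Here $\omega$ is the Weil representation, with $K'$-character $\det t^{r/2}/\det(1-o\otimes t)$.
The unitary representation $\pi'$ of $\mathrm O(r)\times\mathrm{Mp}(2m)$ therefore has the $K'$-character
\begin{equation}\label{Theta}
\Theta(o,t)=\frac{\Tr\rho(o\oplus t)\,\det t^{-r/2}}{\det(1-\Sym^2t)} .
\end{equation}
The weights of the center of $\mathrm U(m)$ are bounded below and have finite multiplicities.
So $\pi'$ is a direct sum of lowest weight modules.
All their weights are large, so they are holomorphic discrete series, and \eqref{Theta} shows that there are finitely many.
The character of $\pi'$ at a regular elliptic element is then the function \eqref{Theta}.

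\emph{Step 3.}
Let $Q'$ be the partial trace of $Q$ over $\omega$.
The formal degree of $\omega$ on $B$ is $1$ for the measure $\d_Tb$.
So \eqref{one} becomes
\begin{equation}\label{three}
\int_{\Sp(2m)}\pi'(g')\,Q'\,\pi'(g')^{-1}\d g'=1.
\end{equation}
Next, on $K'$-finite vectors,
\[
\int_{(1-s)B}\omega(\tilde b)^{-1}\omega(\bar s)\,\omega(\tilde b)\d_Tb=\frac{\det t_0^{r/2}}{\det'(1-\bar\alpha\otimes t_0)} .
\]
Indeed, the left hand side commutes with the Heisenberg group, so it is a scalar.
We evaluate it on the vacuum vector.
Each eigenvalue $\lambda\neq1$ of $\bar\alpha\otimes t_0$ contributes $\int_\C e^{-\pi(1-\lambda)|x|^2}\d x=(1-\lambda)^{-1}$.

By \eqref{two}, $I_s(-m)$ is this scalar times the orbital integral at $\bar\beta$ of the function $x\mapsto\Tr(\pi'(\bar\alpha,x)Q')$ on $\mathrm{Mp}(2m)$.
This function is a finite sum of $K'$-finite matrix coefficients of discrete series.
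By \eqref{three} and Harish-Chandra's formula for their orbital integrals \cite{HC1}, its integral over all $\Sp(2m)$-conjugates of a regular elliptic $t$ is $\Theta(\bar\alpha,t)$.

Let $\varpi$ be the product of the positive roots of $H$.
By the limit formula \cite{HC2}, the orbital integral at $\bar\beta$ is a constant times $\partial(\varpi)(\varpi\Theta)(t_0)$.
This in turn is a constant times the value at $t_0$ of the average of $\Theta$ over the Weyl group $\mathcal W$ of $H$.
The total constant depends only on $H$ and its Haar measure.
To find it, take an Euler--Poincar\'e function on $H$, for which $\Theta$ is replaced by $1$ and the value at the identity is $e_H$.
So the constant is $e_H$, and we obtain \eqref{Phi}.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)} and {\rm(ii)}]
We have $Z_r(\rho,h;z)=\sum_se_H\,\Phi_\rho(s)\,\zeta_s(z)$, and $\zeta_s$ does not depend on $\rho$.
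So (i) follows from Proposition \ref{const}.
By Propositions \ref{const} and \ref{real},
\[
\Tr(h\mid S_\rho)=E_n(\rho,h)+o(1)\qquad(\rho=\rho_0\otimes{\det}^k,\ k\to\infty).
\]
The sum in Proposition \ref{hyp}(ii) is finite, because $\gamma$ has bounded denominators and bounded eigenvalues.
By Proposition \ref{hyp}(i), a term with $j>0$ is $O(k^C|\det\bar\gamma|^k)$, which tends to $0$.
Hence $I_n^\el(\rho,h)-E_n(\rho,h)\to0$.
By Proposition \ref{hyp}(i) and \eqref{Phi}, this difference is a unitary exponential polynomial in $k$.
So it vanishes.
Thus $I_n^\el=E_n$ whenever $k_n>n$, in every degree and for every $h$.
Substituting this into Proposition \ref{hyp}(ii) and using (a) of Section \ref{s3}, we get \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
Put $\mathcal F=\mathcal V_{\rho_0}(-\partial)$ and $\mathcal L=\mathcal V_{\det}$.
For large $k$, the sheaf $\mathcal F\otimes\mathcal L^k$ has no higher cohomology \cite{La}, and its sections are the cusp forms.
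So (iii) holds for large $k$.
The right hand side of \eqref{formula} is an exponential polynomial in $k\in\Z$.
It remains to show the same for the Lefschetz number of a single double coset.

Such a double coset acts through a correspondence $p=(p_1,p_2):X'\to X\times X$, where $X'$ is a smooth projective toroidal compactification at a deeper level \cite{Ha}.
Write $K_X$ for the canonical sheaf and $d=\dim X$.
There are a map and an isomorphism
\[
u:p_2^*\mathcal F\to p_1^*\mathcal F\otimes K_{X'}\otimes p_1^*K_X^{-1},\qquad\varphi:p_2^*\mathcal L\to p_1^*\mathcal L .
\]
The operator in weight $k$ is pull-back by $p_2$, followed by $u\otimes\varphi^k$, followed by the trace map of $p_1$.
Put
\[
\mathcal N=Rp_*K_{X'}\otimes\big((\mathcal F\otimes K_X^{-1})\boxtimes\mathcal F^\vee\big),\qquad\mathcal M=\mathcal L\boxtimes\mathcal L^{-1}.
\]
By the projection formula, $u$ lies in $H^0(X\times X,\mathcal N)$, and $\varphi$ induces an isomorphism $\mathcal N\to\mathcal N\otimes\mathcal M$.

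Let $\iota$ be the diagonal of $X$.
By Serre duality and the K\"unneth formula, the Lefschetz number is obtained from $u\otimes\varphi^k$ as follows.
We apply the Gysin map $Rp_*K_{X'}\to K_{X\times X}[d]$, restrict along $\iota$, contract, and integrate over $X$.
Since $\iota^*\mathcal M=\mathcal O_X$, the isomorphism $\varphi$ induces an automorphism $\Lambda$ of the finite dimensional space $H^0(X,L\iota^*\mathcal N)$.
The Lefschetz number is therefore $\ell(\Lambda^k\iota^*u)$, for a linear form $\ell$ independent of $k$.
This is an exponential polynomial in $k\in\Z$.
\end{proof}

\end{document}
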